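\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
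\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}^{n,n-1}}
\newcommand{\bdry}{\partial_\infty\Gamma}
\newcommand{\oY}{\overline{Y}}

\title{Limit cones and proper actions of Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh characterized proper actions on $\bH$, within a class of Anosov representations, by one further Anosov property. In this article, we find the weakest Anosov hypothesis under which his criterion holds, and we extend the criterion to homogeneous spaces of arbitrary corank. The extension rests on the fact, proved here, that the partial Cartan projection of a non-elementary relatively Anosov group lies at finite Hausdorff distance from its limit cone. In particular, proper actions of such Borel Anosov groups on algebraic homogeneous spaces are sharp. The same method gives the Goldman--Labourie--Margulis criterion for vector valued Margulis invariants.

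The appendix shows that the Anosov hypotheses cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete subgroup of a semisimple Lie group $\G$ need not act properly on $\G/\sH$ when $\sH$ is noncompact. Benoist \cite{Ben1} and Kobayashi \cite{Kob} showed that the Cartan projection $\mu:\G\to\fa^+$ decides the matter: a group $\Gamma$ acts properly through $\rho:\Gamma\to\G$ if and only if
\begin{equation}\label{eq:BK}
d(\mu(\rho(\gamma)),\mu(\sH))\to\infty\quad\text{as $\gamma$ leaves every finite set.}
\end{equation}
Applications usually require a rate. Following Kassel--Kobayashi \cite{KK}, the action is called \emph{sharp} if this distance is at least $c\|\mu(\rho(\gamma))\|-C$ for some $c,C>0$. Following Kassel--Tholozan \cite{KT}, $\rho$ is called \emph{sharply embedded} if the distance is at least $c|\gamma|-C$, where $|\gamma|$ is the word length. Kassel--Tholozan proved that proper cocompact actions are sharp. Without cocompactness, sharpness was obtained for large classes of actions on group manifolds of rank one by Kassel \cite{KasT}, Gu\'eritaud--Kassel \cite{GK} and Gu\'eritaud--Guichard--Kassel--Wienhard \cite{GGKW}. It fails for some infinitely generated groups \cite{GK}.

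Affine geometry has a parallel story. Margulis \cite{Mar} found free groups acting properly on $\R^3$, and Goldman--Labourie--Margulis \cite{GLM} showed that, for convex cocompact linear parts, properness amounts to a uniform lower bound on the normalized Margulis invariants. Ghosh--Treib \cite{GT} extended this to Anosov linear parts in $\SO_0(n,n-1)$. Ghosh \cite{Gh1} then carried the criterion over to $\bH=\SO_0(n,n)/\SO_0(n,n-1)$; for surface groups see also Danciger--Zhang \cite{DZ}. His main theorem concerns representations which are Anosov with respect to the stabilizer of an oriented isotropic $(n-1)$-plane. It says that such a representation acts properly on $\bH$ exactly when it is $\sP_n$-Anosov in $\SL(2n,\R)$, where $\sP_n$ is the stabilizer of an $n$-plane.

The hypothesis of Ghosh involves both of the last two simple roots $\alpha_{n-1},\alpha_n$ of $\SO_0(n,n)$. We show that either one is enough.

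\begin{theorem}[see Subsection \ref{sec:one}]\label{thm:H}
Suppose $n\geqslant2$ and $\rho:\Gamma\to\SO_0(n,n)$ is Anosov with respect to the stabilizer of a maximal isotropic subspace. Then the action of $\Gamma$ on $\bH$ is proper if and only if $\rho$ is $\sP_n$-Anosov in $\SL(2n,\R)$.
\end{theorem}

This is optimal: by Proposition \ref{prop:ex} below, all the other roots together are not enough. Theorem \ref{thm:H} comes from a statement about any reductive $\sH$ of \emph{corank one}, meaning that $\operatorname{rank}_\R\G-\operatorname{rank}_\R\sH=1$. Let $\Delta$ be the set of simple restricted roots and let $\cL(\sH)$ be the asymptotic cone of $\mu(\sH)$. Suppose $\Gamma$ is finitely generated, is not virtually cyclic, and acts properly on $\G/\sH$ through $\rho$. Kassel \cite{Kas} proved that a single component $\cC$ of $\fa^+\setminus\cL(\sH)$ then contains $\mu(\rho(\gamma))$ for all but finitely many $\gamma$.

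\begin{theorem}[see Subsection \ref{sec:one}]\label{thm:one}
In this situation, let $\theta_\cC$ be the set of $\alpha\in\Delta$ with $\cC\cap\ker\alpha=\emptyset$. Then $\rho$ is sharply embedded if and only if it is $\theta_\cC$-Anosov.
\end{theorem}

That sharp embeddings in corank one are Anosov is due to Kassel--Tholozan \cite[Proposition 4.10]{KT}. The new part is the converse.

These results rely on the fact that a hyperplane has two sides. In higher corank there is no sign to follow, and the real difficulty appears. The limit cone of $\rho(\Gamma)$ might touch $\mu(\sH)$ along a boundary ray while the Cartan projections drift away from that ray sublinearly. Our central result rules this out. For $\theta\subset\Delta$, let $p_\theta$ be the orthogonal projection onto $\fa_\theta:=\bigcap_{\alpha\notin\theta}\ker\alpha$ and let $\mu_\theta:=p_\theta\circ\mu$. For a subgroup $\mathsf{S}\subset\G$, let $\cL_\theta(\mathsf{S})$ be the asymptotic cone of $\mu_\theta(\mathsf{S})$.

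\begin{theorem}[see Subsection \ref{sec:add}]\label{thm:cone}
Suppose $\Gamma$ is non-elementary and $\rho:\Gamma\to\G$ is $\theta$-Anosov or, more generally, relatively $\theta$-Anosov. Then $\mu_\theta(\rho(\Gamma))$ is at finite Hausdorff distance from the convex cone $\cL_\theta(\rho(\Gamma))$.
\end{theorem}

For Zariski dense groups, convexity and the inclusion of the Cartan projections in a bounded neighborhood of the cone go back to Benoist \cite{Ben2}. Counting theorems, such as those of Chow--Oh \cite{CO} and Edwards--Lee--Oh \cite{ELO}, produce Cartan projections in tubes around \emph{interior} rays. Theorem \ref{thm:cone} gives one bound for the whole cone, boundary included, and needs no Zariski density.

We call an algebraic subgroup $\sH$ \emph{$\theta$-saturated} if $\theta$ meets each component of the Dynkin diagram and
\[\cL(\sH)=\{x\in\fa^+\mid p_\theta(x)\in\cL_\theta(\sH)\}.\]
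Every algebraic subgroup, reductive or not, is $\Delta$-saturated. The subgroup $\SO_0(n,n-1)$ of $\SO_0(n,n)$ is $\{\alpha_{n-1},\alpha_n\}$-saturated, and this is the setting of \cite{Gh1}. We write $\sigma_1\geqslant\sigma_2\geqslant\cdots$ for singular values.

\begin{theorem}[see Subsection \ref{sec:all}]\label{thm:all}
Suppose $\Gamma$ is non-elementary, $\rho:\Gamma\to\G$ is relatively $\theta$-Anosov and $\sH$ is $\theta$-saturated. Then the following are equivalent:
\begin{enumerate}
\item the action of $\Gamma$ on $\G/\sH$ is proper,
\item the action of $\Gamma$ on $\G/\sH$ is sharp,
\item $\cL_\theta(\rho(\Gamma))\cap\cL_\theta(\sH)=\{0\}$.
\end{enumerate}
If $\rho$ is $\theta$-Anosov, then they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item there is a linear representation $\tau$ of $\G$ such that $\sigma_1/\sigma_2$ is bounded on $\tau(\sH)$ and $\tau\circ\rho$ is $\sP_1$-Anosov,
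\item every representation close enough to $\rho$ acts properly on $\G/\sH$.
\end{enumerate}
\end{theorem}

Condition (4) is the form which the criterion of Ghosh takes in general. For $\bH$ one may take $\tau=\wedge^n\R^{2n}$.

We next turn to affine actions. In higher rank the Margulis invariant $\sM(\gamma)$ is a vector, see Smilga \cite{Smi}. For split groups and non-swinging representations, Ghosh \cite{Gh2} proved that an action with Anosov linear part fails to be proper exactly when $\sM$ is bounded along some diverging sequence. He reports a similar result of Kassel--Smilga. It follows that a uniform lower bound as in \cite{GLM} is sufficient for properness; see also Bridgeman--Canary--Sambarino \cite{BCS}. To our knowledge its necessity was known only in situations of rank one type, see the survey \cite{Gh3}. We prove it whenever the linear part has a \emph{neutral frame} (Definition \ref{def:frame}). This covers \cite{GLM,GT}, and the adjoint action of any Borel Anosov representation into a split or complex semisimple group. Let $\ell(\gamma):=\lim|\gamma^m|/m$.

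\begin{theorem}[see Subsection \ref{sec:glm}]\label{thm:aff}
Suppose $\Gamma$ is a non-elementary hyperbolic group and $(\rho,u):\Gamma\to\GL(V)\ltimes V$ is a representation whose linear part is Anosov with a neutral frame. Then the following are equivalent, where $\gamma$ runs over the elements of infinite order:
\begin{enumerate}
\item the action of $\Gamma$ on $V$ is proper,
\item $\inf_\gamma\|\sM(\gamma)\|/\ell(\gamma)>0$,
\item there is a linear form $\psi$ with $\psi(\sM(\gamma))\geqslant\ell(\gamma)$ for all $\gamma$.
\end{enumerate}
\end{theorem}

From this we deduce in Theorem \ref{thm:def} that, for a class of symmetric spaces of arbitrary corank, a proper affine action on the tangent space integrates to proper actions on the space itself. This extends the second theorem of \cite{Gh1} and a result of Danciger--Gu\'eritaud--Kassel \cite{DGK}.

One might hope that every proper action of an Anosov group is sharp, whatever the parabolic subgroup. This is false.

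\begin{proposition}[see the Appendix]\label{prop:ex}
\leavevmode
\begin{enumerate}
\item There is a representation of the free group $F_2$ in $\SL(2,\R)^4$ which is Anosov for three of the four simple roots, and whose action on $\mathbb{H}^{2,1}\times\mathbb{H}^{2,1}$ is proper but not sharp.
\item For each $n\geqslant3$ there is an $\{\alpha_1,\dots,\alpha_{n-2}\}$-Anosov representation in $\SO_0(n,n)$ whose action on $\bH$ is proper but not sharp. In particular it is not $\sP_n$-Anosov. The group is $F_2$ for even $n$ and $\mathbb{Z}$ for odd $n$.
\end{enumerate}
\end{proposition}

\begin{remark}
The key step towards Theorem \ref{thm:cone} cuts a geodesic into boundedly many pieces and reassembles some of them. We borrow this idea from the work of Burago \cite{Bur} on periodic metrics, and the underlying use of the Borsuk--Ulam theorem goes back to Hobby--Rice \cite{HR}. For a single linear form on $\fa_\theta$, the passage from divergence to linear growth is due to Canary--Zhang--Zimmer \cite[Theorem 1.3]{CZZ}, who also use the algebraic structure of the cusps.

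One case is left open. We do not know whether Theorem \ref{thm:aff} has an analogue when the neutral bundle has infinite compact holonomy instead of a frame.
\end{remark}

\section{Preliminaries}

In this section we fix notation, recall the results we use and prove two lemmas.

\subsection{Cartan projections}

In this subsection we collect some Lie theory. Throughout, $\G$ is the identity component of a noncompact semisimple real algebraic group. By an algebraic subgroup we mean a subgroup of finite index in the intersection of $\G$ with a real algebraic group. We fix a Cartan decomposition $\G=\sK\exp(\fa^+)\sK$ and equip $\fa$ with a positive multiple of the Killing form. The Weyl group is $W$ and the Jordan projection is $\lambda(g)=\lim\mu(g^m)/m$.

For each $\alpha\in\Delta$ there is an algebraic representation $\tau_\alpha:\G\to\SL(V_\alpha)$ on a Euclidean space such that
\begin{equation}\label{eq:tits}
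\log\|\tau_\alpha(g)\|=\chi_\alpha(\mu(g)),\qquad\log\frac{\sigma_1}{\sigma_2}(\tau_\alpha(g))=\alpha(\mu(g)),
\end{equation}
where $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$ (see \cite[Section 3]{GGKW}). In particular $\chi_\alpha\circ\mu$ is subadditive. The forms $\chi_\alpha$ with $\alpha\in\theta$ factor through $p_\theta$ and give a basis of $\fa_\theta^*$. If $\theta$ meets each component of the Dynkin diagram, then their sum is positive on $\fa^+\setminus\{0\}$.

Let $A$ be a nonempty subset of a Euclidean space. Its \emph{asymptotic cone} $\Cone(A)$ is the set of limits of sequences $t_ja_j$ with $a_j\in A$ and $t_j\to0^+$. It is a closed cone, and sets at finite Hausdorff distance have the same asymptotic cone. We will use Hoffman's inequality \cite{Hof}: for polyhedral cones $Q,Q'$ there is $C$ such that for all $x$,
\begin{equation}\label{eq:hof}
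d(x,Q\cap Q')\leqslant C\,(d(x,Q)+d(x,Q')).
\end{equation}

\subsection{Anosov representations}

In this subsection we recall Anosov representations and their relative versions. Let $\Gamma$ have a finite symmetric generating set $S$, and let $\theta\subset\Delta$ be nonempty. We call $\rho:\Gamma\to\G$ \emph{$\theta$-Anosov} if there are $c,C>0$ with
\[\alpha(\mu(\rho(\gamma)))\geqslant c|\gamma|-C\quad\text{for all }\alpha\in\theta,\ \gamma\in\Gamma,\]
and \emph{Borel Anosov} if this holds for $\theta=\Delta$. A linear representation is \emph{$\sP_k$-Anosov} if $\log(\sigma_k/\sigma_{k+1})$ obeys such a bound. By \cite{KLP,BPS} these conditions force $\Gamma$ to be hyperbolic and agree with the definitions of \cite{Lab,GW}. They are open conditions.

A $\sP_k$-Anosov representation on a space $V$ of dimension $N\geqslant2k$ has continuous equivariant limit maps $\xi^k\subset\xi^{N-k}$ on $\bdry$, with $\xi^k(x)\oplus\xi^{N-k}(y)=V$ for $x\neq y$. At the attracting point $\gamma^+$ of an element of infinite order, they are the sums of generalized eigenspaces for the $k$, resp.\ $N-k$, eigenvalues of largest modulus. By Kassel--Potrie \cite{KP}, a representation of a hyperbolic group is $\sP_k$-Anosov if and only if the ratio of the $k$-th and $(k+1)$-th moduli of eigenvalues is at least $e^{c\ell(\gamma)}$ for some $c>0$ and all $\gamma$.

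Now suppose $\Gamma$ is hyperbolic relative to a finite collection $\cP$ of finitely generated infinite subgroups. Let $Y$ be the cusped graph of Groves--Manning \cite{GrM}. It is obtained from the Cayley graph by attaching a combinatorial horoball to each left coset of each $P\in\cP$, and it is a proper hyperbolic space. We allow $\cP=\emptyset$, in which case $Y$ is the Cayley graph. We fix a metric $\bar d$ on the compact space $\oY=Y\cup\partial Y$ and write
\[(g\mid h):=\tfrac12\left(d_Y(e,g)+d_Y(e,h)-d_Y(g,h)\right).\]
The following facts are standard.
\begin{enumerate}
\item[(H1)] If $g_j\to x$ and $h_j\to y$ in $\oY$, then $(g_j\mid h_j)$ tends to infinity when $x=y\in\partial Y$, and is bounded otherwise.
\item[(H2)] If $\gamma_j\to a\in\partial Y$ and $\gamma_j^{-1}\to b$, then $\gamma_jy\to a$ locally uniformly for $y\in\oY\setminus\{b\}$.
\item[(H3)] If $\Gamma$ is \emph{non-elementary}, that is, $\partial Y$ is infinite, then all orbits in $\oY$ are infinite, attracting points are dense in $\partial Y$, and $\Gamma$ has a dense orbit in the space of pairs of distinct points of $\partial Y$.
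\end{enumerate}

\begin{definition}[see \cite{KL,ZZ}]
A representation $\rho:\Gamma\to\G$ is \emph{relatively $\theta$-Anosov} if for each $\alpha\in\theta$ there are continuous equivariant maps $\xi_\alpha,\xi_\alpha^*$ from $\partial Y$ to the lines, resp.\ hyperplanes, of $V_\alpha$ such that:
\begin{enumerate}
\item $\xi_\alpha(x)\not\subset\xi_\alpha^*(y)$ for $x\neq y$,
\item if $\gamma_j\to x$ and $\gamma_j^{-1}\to y$ with $x,y\in\partial Y$, then every limit point of $\tau_\alpha\rho(\gamma_j)/\|\tau_\alpha\rho(\gamma_j)\|$ has image $\xi_\alpha(x)$ and kernel $\xi^*_\alpha(y)$.
\end{enumerate}
\end{definition}

Such a representation has finite kernel and discrete image. A $\theta$-Anosov representation is relatively $\theta$-Anosov with $\cP=\emptyset$, see \cite{BPS,GGKW}.

\begin{definition}
A map $F$ from $\Gamma$ to a Euclidean space is \emph{coarsely additive} if, for every $R$, the vectors $F(gh)-F(g)-F(h)$ with $(g^{-1}\mid h)\leqslant R$ form a bounded set.
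\end{definition}

For such a map and a fixed $f\in\Gamma$, the difference $F(fh)-F(h)$ is bounded in $h$. The next lemma is well known.

\begin{lemma}\label{lem:add}
Suppose $\rho$ is relatively $\theta$-Anosov. Then $\mu_\theta\circ\rho$ is coarsely additive.
\end{lemma}
\begin{proof}
Fix $\alpha\in\theta$ and put $T=\tau_\alpha\circ\rho$. By \eqref{eq:tits} it is enough to exclude sequences with $(g_j^{-1}\mid h_j)$ bounded and
\[\frac{\|T(g_j)T(h_j)\|}{\|T(g_j)\|\,\|T(h_j)\|}\to0.\]
In such a sequence both $g_j$ and $h_j$ leave every finite set. By (H1) we may assume that $g_j^{-1}\to y$ and $h_j\to x$ for distinct $x,y\in\partial Y$. We may also assume that the two normalized matrices converge. The first limit has kernel $\xi_\alpha^*(y)$ and the second has image $\xi_\alpha(x)$. Hence their product is nonzero, a contradiction.
\end{proof}

\subsection{Semialgebraic sets}

In this subsection we prove a lemma which handles both the group $\sH$ and the cusps of $\Gamma$. We refer to \cite{BCR,vdD} for semialgebraic geometry, and denote Hausdorff distance by $d_H$.

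\begin{lemma}\label{lem:sa}
Suppose $f_1,\dots,f_d$ are positive semialgebraic functions on a nonempty semialgebraic set $Z$. Then $A:=\{(\log f_i(z))_i\mid z\in Z\}$ is at finite Hausdorff distance from $\Cone(A)$.
\end{lemma}
\begin{proof}
Let $r>0$ be rational. The function
\[\delta(z):=\inf_{z'\in Z}\max_i\max\left\{\frac{f_i(z')}{f_i(z)^r},\frac{f_i(z)^r}{f_i(z')}\right\}\]
is semialgebraic. Suppose it is unbounded. Semialgebraic choice gives a semialgebraic map $z:(1,\infty)\to Z$ with $\delta(z(t))\geqslant t$. By Puiseux expansion, $f_i(z(t))\sim c_it^{q_i}$ as $t\to\infty$, with $c_i>0$. The choice $z'=z(t^r)$ now shows that $\delta(z(t))$ stays bounded, a contradiction. Hence $rA$ lies in a bounded neighborhood of $A$. Using $1/r$ as well, we get $d_H(rA,A)<\infty$.

As $d_H(2^{-k}A,2^{-k-1}A)=2^{-k}d_H(A,A/2)$, the sets $2^{-k}\overline{A}$ converge to a closed set $A_\infty$ with $d_H(A,A_\infty)<\infty$ and $2A_\infty=A_\infty$. For rational $r>0$ the number $d_H(rA_\infty,A_\infty)$ is finite and equal to its own double, so it vanishes. Thus $A_\infty$ is a closed cone, and it must be $\Cone(A)$.
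\end{proof}

\begin{corollary}\label{cor:sa}
\leavevmode
\begin{enumerate}
\item If $\sH$ is algebraic, then $d_H(\mu_\theta(\sH),\cL_\theta(\sH))<\infty$ for every $\theta$.
\item If $\rho$ is relatively $\theta$-Anosov and $P\in\cP$, then $\mu_\theta(\rho(P))$ is at finite Hausdorff distance from a cone.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma \ref{lem:sa} to the functions $\|\tau_\alpha(\cdot)\|$, $\alpha\in\theta$, on $\sH$.

For (2), let $P'$ be the image of $P$ in $\prod_{\alpha\in\theta}\SL(V_\alpha)$. It is discrete, and all its eigenvalues have modulus one by \cite[Proposition 4.2]{ZZ}. By \cite[Theorem 8.1]{ZZ}, a linear group with these two properties is cocompact in its Zariski closure $Z$. Hence the map $(z_\alpha)_\alpha\mapsto(\log\|z_\alpha\|)_\alpha$ sends $P'$ and $Z$ to sets at finite Hausdorff distance. We conclude by applying Lemma \ref{lem:sa} to $Z$.
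\end{proof}

In particular, for algebraic $\sH$ we may replace $\mu(\sH)$ by $\cL(\sH)$ in \eqref{eq:BK} and in the two notions of sharpness. By compactness of the unit sphere, the action is sharp if and only if $\cL(\rho(\Gamma))\cap\cL(\sH)=\{0\}$.

\section{Proper actions on homogeneous spaces}

In this section we prove Theorems \ref{thm:H}--\ref{thm:all}.

\subsection{Corank one}\label{sec:one}

In this subsection $\sH$ is reductive of corank one. Hence $\cL(\sH)=\fa^+\cap W\fa_\sH$ for a hyperplane $\fa_\sH\subset\fa$, see \cite{Kas}. Let $\cC$ be a component of $\fa^+\setminus\cL(\sH)$. Let $\Psi$ be the finite set of linear forms of norm one which are positive on $\cC$ and whose kernel is one of the hyperplanes $w\fa_\sH$. We put $\phi:=\min_{\psi\in\Psi}\psi$. Then $\cC=\{x\in\fa^+\mid\phi(x)>0\}$, and \eqref{eq:hof} gives
\begin{equation}\label{eq:phi}
\phi(x)\leqslant d(x,\cL(\sH))\leqslant C\phi(x)\quad\text{for }x\in\cC.
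\end{equation}

\begin{lemma}\label{lem:anti}
The set $\theta_\cC$ is nonempty. Moreover, on $\fa^+$ the function $\phi$ is the minimum of those forms $\psi=\sum_{\alpha\in\Delta}c_\alpha\chi_\alpha$ in $\Psi$ which have $c_\beta\leqslant0$ for all $\beta\notin\theta_\cC$.
\end{lemma}
\begin{proof}
Suppose $\beta\in\Delta\setminus\theta_\cC$. The reflection $s_\beta$ permutes the hyperplanes $w\fa_\sH$ and fixes a point of $\cC$, so it preserves $\Psi$. If $\theta_\cC$ were empty, the sum of the elements of $\Psi$ would be $W$-invariant, hence zero. This is impossible, as the sum is positive on $\cC$.

The coefficient $c_\beta$ has the sign of $\langle\psi,\beta\rangle$. If it is positive, then $s_\beta\psi\in\Psi$ is obtained from $\psi$ by subtracting a positive multiple of $\beta$. So $s_\beta\psi\leqslant\psi$ on $\fa^+$, strictly on the interior. After finitely many such steps we reach a form of the required kind.
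\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose $\rho$ is $\theta_\cC$-Anosov. Let $\psi$ be as in Lemma \ref{lem:anti} and put $f:=\psi\circ\mu\circ\rho$. The terms of $f$ with $\alpha\in\theta_\cC$ are coarsely additive by Lemma \ref{lem:add}. The other terms are nonpositive multiples of subadditive functions. Hence there is $C\geqslant0$ with
\[f(gh)\geqslant f(g)+f(h)-C\quad\text{whenever }|gh|=|g|+|h|.\]
By properness and \eqref{eq:phi}, there is $N$ such that $f(\gamma)\geqslant C+1$ for $|\gamma|\geqslant N$. Cutting a geodesic word into subwords with lengths in $[N,2N)$, we obtain $f(\gamma)\geqslant|\gamma|/2N$ for $|\gamma|\geqslant N$. By Lemma \ref{lem:anti} and \eqref{eq:phi}, $\rho$ is sharply embedded.

Conversely, let $\alpha\in\theta_\cC$ and $x\in\cC$. By \eqref{eq:hof} there is $y\in\fa^+\cap\ker\alpha$ with $\|x-y\|\leqslant C\alpha(x)$. As $y\notin\cC$ we have $\phi(y)\leqslant0$, so $\phi(x)\leqslant C\alpha(x)$. Hence a sharp embedding is $\theta_\cC$-Anosov.
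\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Here $\fa^+=\{x_1\geqslant\dots\geqslant x_{n-1}\geqslant|x_n|\}$ and $\cL(\sH)=\fa^+\cap\{x_n=0\}$. The hypothesis says that $\rho$ is Anosov for one of the two roots $x_{n-1}\pm x_n$. If $x=\mu(g)$, then $d(x,\cL(\sH))=|x_n|$ and $\log(\sigma_n/\sigma_{n+1})(g)=2|x_n|$. So $\rho$ is $\sP_n$-Anosov if and only if it is sharply embedded, and this implies properness.

Suppose the action is proper and $\Gamma$ is not virtually cyclic. Then $\cC=\fa^+\cap\{\epsilon x_n>0\}$ for a sign $\epsilon$. The point $(1,\dots,1,\epsilon)\in\cC$ shows that $\theta_\cC$ consists of the single root $x_{n-1}+\epsilon x_n$. On $\cC$ this root is the larger of $x_{n-1}\pm x_n$. Hence $\rho$ is $\theta_\cC$-Anosov and Theorem \ref{thm:one} applies.

For finite $\Gamma$ there is nothing to prove. Finally, suppose the action is proper and $\gamma$ generates an infinite subgroup of finite index. Put $g=\rho(\gamma)$ and $x=\lambda(g)$. If $x_n=0$, then $x_{n-1}>0$ by hypothesis. So the generalized eigenspaces of $g$ for the eigenvalues of modulus one add up to a plane of signature $(1,1)$, and $g^2$ is the identity on it. Then $g^2$ fixes a point of the quadric $\bH$, which contradicts properness. Hence $x_n\neq0$, and $\rho$ is $\sP_n$-Anosov.
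\end{proof}

\subsection{Coarsely additive maps}\label{sec:add}

In this subsection we show that the image of a coarsely additive map is a convex cone up to bounded error. We assume that $\Gamma$ is non-elementary, that $F:\Gamma\to E$ is coarsely additive, and that $F(P)$ is at finite Hausdorff distance from a cone for each $P\in\cP$. We write $A:=F(\Gamma)$ and $d:=\dim E$, and $B_C$ is the closed ball of radius $C$ about $0\in E$.

\begin{lemma}\label{lem:glue}
There is $C$ such that $A+A\subset A+B_C$.
\end{lemma}
\begin{proof}
By (H3), for all $a,b\in\oY$ there is $f\in\Gamma$ with $fb\neq a$. By compactness of $\oY\times\oY$, there are $\epsilon>0$ and a finite set $\Phi\subset\Gamma$ such that we can always choose $f\in\Phi$ with $\bar d(a,fb)>\epsilon$. Given $g,h\in\Gamma$, we apply this to $a=g^{-1}$ and $b=h$. By (H1), the product $(g^{-1}\mid fh)$ is bounded in terms of $\epsilon$ alone. Hence, uniformly in $g$ and $h$,
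\[F(gfh)=F(g)+F(fh)+O(1)=F(g)+F(h)+O(1).\qedhere\]
\end{proof}

\begin{lemma}[Hobby--Rice \cite{HR}, Burago \cite{Bur}]\label{lem:BU}
Suppose $\beta:[0,m]\to E$ is continuous. Then $\frac12(\beta(m)-\beta(0))$ is a sum of at most $d+1$ increments $\beta(t')-\beta(t)$ with $t\leqslant t'$.
\end{lemma}
\begin{proof}
For $s=(s_0,\dots,s_d)$ in the unit sphere $S^d$, put $t_i=m\sum_{j<i}s_j^2$ for $0\leqslant i\leqslant d+1$. The map
\[s\longmapsto\sum_{i=0}^d\operatorname{sgn}(s_i)\,(\beta(t_{i+1})-\beta(t_i))\]
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. At this zero, the increments with $s_i>0$ add up to half of the total.
\end{proof}

\begin{lemma}\label{lem:half}
There is $C$ such that $\frac12A\subset A+B_C$.
\end{lemma}
\begin{proof}
Let $g\in\Gamma$. All bounds below are independent of $g$. Let $e=g_0,\dots,g_m=g$ be the elements of $\Gamma$ visited, in this order, by a geodesic of $Y$ from $e$ to $g$. Between two visits the geodesic follows an edge of the Cayley graph or stays in one horoball. So each $s_i:=g_i^{-1}g_{i+1}$ lies in $S$ or in some $P\in\cP$. For $i\leqslant j$ we have $(g_i^{-1}\mid g_i^{-1}g_j)=0$, and hence
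\begin{equation}\label{eq:inc}
F(g_j)-F(g_i)=F(g_i^{-1}g_j)+O(1).
\end{equation}
Let $\beta:[0,m]\to E$ be affine on each $[i,i+1]$ with $\beta(i)=F(g_i)$.

By \eqref{eq:inc}, an increment of $\beta$ between integers is within bounded distance of $A$. An increment over a subinterval of $[i,i+1]$ equals $tF(s_i)+O(1)$ for some $t\in[0,1]$. This vector is bounded if $s_i\in S$. If $s_i\in P$, it is within bounded distance of $F(P)$, because $F(P)$ is at finite Hausdorff distance from a cone. Any increment of $\beta$ is a sum of at most three increments of these two kinds.

By Lemma \ref{lem:BU}, the vector $\frac12(F(g)-F(e))$ is therefore a sum of at most $3(d+1)$ vectors, each within bounded distance of $A$. Using Lemma \ref{lem:glue} at most $3(d+1)$ times, we find that $\frac12F(g)$ is within bounded distance of $A$.
\end{proof}

\begin{theorem}\label{thm:abs}
The cone $\Cone(A)$ is convex and $d_H(A,\Cone(A))<\infty$.
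\end{theorem}
\begin{proof}
Let $C$ work in both Lemma \ref{lem:glue} and Lemma \ref{lem:half}. When we iterate Lemma \ref{lem:half}, the earlier errors are halved at each step. Hence
\[2^{-k}A\subset A+B_{2C}\quad\text{for all }k\geqslant0.\]
By Lemma \ref{lem:glue}, a sum of $2^k$ elements of $A$ lies in $A+B_{2^kC}$. So their average lies in $2^{-k}A+B_C\subset A+B_{3C}$. These averages are dense in the closed convex hull $\widehat A$ of $A$. Therefore $d_H(A,\widehat A)\leqslant3C$ and $\Cone(A)=\Cone(\widehat A)$.

The asymptotic cone of a closed convex set is its recession cone. Thus $\Cone(A)$ is convex and $F(e)+\Cone(A)\subset\widehat A$. It follows that $\Cone(A)$ lies in a bounded neighborhood of $A$.

Conversely, let $a\in A$. Lemma \ref{lem:glue} gives $a_m\in A$ with $\|a_m-ma\|\leqslant mC$. Any limit point of $a_m/m$ lies in $\Cone(A)$ and is within $C$ of $a$.
\end{proof}

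\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Lemma \ref{lem:add} and Corollary \ref{cor:sa}, we can apply Theorem \ref{thm:abs} to $F=\mu_\theta\circ\rho$.
\end{proof}

Now suppose $\cP=\emptyset$. If $\gamma$ has infinite order, then $(\gamma^{-m}\mid\gamma^{m'})$ is bounded for $m,m'\geqslant0$. Hence $\overline F(\gamma):=\lim F(\gamma^m)/m$ exists. We denote by $\Spec(F)$ the closure of the set of all the vectors $\overline F(\gamma)/\ell(\gamma)$. We call $F$ \emph{proper} if the preimage of each bounded set is finite.

\begin{corollary}\label{cor:spec}
Suppose $F$ is a coarsely additive map on a non-elementary hyperbolic group. Then $\Spec(F)$ is compact and convex, and $F$ is proper if and only if $0\notin\Spec(F)$.
\end{corollary}
\begin{proof}
The map $F':=(F,|\cdot|)$ to $E\oplus\R$ is coarsely additive, and $\|F(\gamma)\|\leqslant C(|\gamma|+1)$. So $\Cone(F'(\Gamma))$ is the cone over $J\times\{1\}$, where $J$ is the compact set of limits of $F(g_j)/|g_j|$ with $|g_j|\to\infty$. By Theorem \ref{thm:abs}, $J$ is convex.

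If $0\notin J$, then $F$ is proper. If $0\in J$, then Theorem \ref{thm:abs} gives elements $g_j$ with $F'(g_j)=(0,j)+O(1)$, so $F$ is not proper.

Clearly $\Spec(F)\subset J$, and it remains to prove the other inclusion. Suppose $|g_j|\to\infty$ and $F(g_j)/|g_j|\to v$. We may assume that $g_j\to a$ and $g_j^{-1}\to b$. Choose $f\in\Gamma$ with $fa\neq b$ and put $\gamma_j=fg_j$. Choose disjoint closed neighborhoods $U^+$ of $fa$ and $U^-$ of $b$ in $\oY\setminus\{e\}$. By (H2), for large $j$ the element $\gamma_j^{\pm1}$ maps $\oY\setminus U^\mp$ into $U^\pm$. Hence $\gamma_j^{\pm m}\in U^\pm$ for all $m\geqslant1$. So $\gamma_j$ has infinite order, and $(\gamma_j^{-m}\mid\gamma_j)$ is bounded independently of $j$ and $m$. It follows that $\|F'(\gamma_j^m)-mF'(\gamma_j)\|\leqslant Cm$. Therefore
\[(\overline F(\gamma_j),\ell(\gamma_j))=F'(\gamma_j)+O(1)=F'(g_j)+O(1),\]
and $v\in\Spec(F)$.
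\end{proof}

\subsection{A criterion in every corank}\label{sec:all}

In this subsection we apply Theorem \ref{thm:cone} to proper actions.

\begin{proof}[Proof of Theorem \ref{thm:all}]
The projection $p_\theta$ vanishes nowhere on $\fa^+\setminus\{0\}$. So (3) gives $\cL(\rho(\Gamma))\cap\cL(\sH)=\{0\}$, which is (2). As $\rho$ has finite kernel and discrete image, (2) implies (1) by \eqref{eq:BK}.

Suppose (3) fails, and let $v\neq0$ lie in both cones. Theorem \ref{thm:cone} gives elements $\gamma_j$ with $\mu_\theta(\rho(\gamma_j))=jv+O(1)$. The points $\mu(\rho(\gamma_j))$ lie in $\fa^+$ and within bounded distance of $p_\theta^{-1}(\R_{\geqslant0}v)$. By \eqref{eq:hof} they are within bounded distance of the intersection of these two polyhedral cones. By saturation this intersection lies in $\cL(\sH)$. Hence (1) fails.

Now suppose $\rho$ is $\theta$-Anosov and (3) holds. We construct $\tau$. The form $\chi_0:=\sum_{\alpha\in\theta}\chi_\alpha$ is positive on $\cL_\theta(\rho(\Gamma))\setminus\{0\}$. Let $x$ be a unit vector in $\cL_\theta(\sH)$. By convexity, some form on $\fa_\theta$ is nonnegative on $\cL_\theta(\rho(\Gamma))$ and negative at $x$. We add a small positive multiple of $\chi_0$, approximate by a rational form and clear denominators. By compactness of the unit sphere, we obtain integer combinations $\psi_1,\dots,\psi_m$ of the $\chi_\alpha$, $\alpha\in\theta$, such that
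\[\min_i\psi_i>0\text{ on }\cL_\theta(\rho(\Gamma))\setminus\{0\},\qquad\min_i\psi_i\leqslant0\text{ on }\cL_\theta(\sH).\]
If $\cL_\theta(\sH)=\{0\}$, we simply take $\psi_1=\chi_0$. Thus $\min_i\psi_i\circ\mu$ is bounded above on $\sH$. On $\rho(\Gamma)$ it grows linearly in $\|\mu_\theta\|$, hence in $\|\mu\|$, hence in the word length.

For $\eta=\sum_{\alpha\in\theta}n_\alpha\chi_\alpha$ with positive integers $n_\alpha$, put $\tau_\eta:=\bigotimes_\alpha\tau_\alpha^{\otimes n_\alpha}$. By \eqref{eq:tits}, the logarithms of the two largest singular values of $\tau_\eta(g)$ are the values of $\eta$ and $\eta-\min_{\alpha\in\theta}\alpha$ at $\mu(g)$. For a large integer $N$ we define
\[\tau:=\tau_{N\chi_0}\oplus\bigoplus_{i=1}^m\left(\tau_{N\chi_0-\psi_i}\oplus\tau_{N\chi_0-\psi_i}\right).\]
Every summand but the first occurs twice. Hence, with $x=\mu(g)$,
\[\log\frac{\sigma_1}{\sigma_2}(\tau(g))=\max\Big\{0,\ \min\big\{\min_{\alpha\in\theta}\alpha(x),\ \min_i\psi_i(x)\big\}\Big\}.\]
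This is bounded on $\sH$ and grows linearly on $\Gamma$, which proves (4).

Condition (4) is open in $\rho$. It also implies properness, because $(\sigma_1/\sigma_2)\circ\tau$ is bounded on $Q\sH Q^{-1}$ for each compact $Q\subset\G$. So (4) implies (5), and (5) clearly implies (1).
\end{proof}

For group manifolds we obtain a version in any rank of the uniform domination criterion of \cite{KasT,GK,GGKW}.

\begin{corollary}
Suppose $\rho_1,\rho_2:\Gamma\to\G$ are Borel Anosov and $\Gamma$ is non-elementary. Then the action $\gamma\cdot g=\rho_1(\gamma)g\rho_2(\gamma)^{-1}$ on $\G$ is proper if and only if some $\psi\in\fa^*$ satisfies
\[\psi(\lambda(\rho_1(\gamma)))-\psi(\lambda(\rho_2(\gamma)))\geqslant\ell(\gamma)\quad\text{for all }\gamma\in\Gamma.\]
\end{corollary}
\begin{proof}
By \eqref{eq:BK} the action is proper if and only if the coarsely additive map $F=\mu\circ\rho_1-\mu\circ\rho_2$ is proper. We apply Corollary \ref{cor:spec} and separate $0$ from $\Spec(F)$ by a linear form.
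\end{proof}

\section{Affine actions and their deformations}

In this section we prove Theorem \ref{thm:aff} and relate proper affine actions to proper actions on symmetric spaces. Throughout, $\Gamma$ is a non-elementary hyperbolic group.

\subsection{Neutral frames}

In this subsection we attach a boundary cocycle to an affine action. Let $\dim V=2k+d$ with $k,d\geqslant1$, and let $\rho:\Gamma\to\GL(V)$ be $\sP_k$-Anosov. We denote its limit maps by $W_x:=\xi^k(x)$ and $N_x:=\xi^{k+d}(x)$. Let $E$ be a Euclidean space of dimension $d$.

\begin{definition}\label{def:frame}
A \emph{neutral frame} for $\rho$ is a continuous family of linear surjections $\pi_x:N_x\to E$, $x\in\bdry$, with kernel $W_x$, such that $\pi_{\gamma x}\circ\rho(\gamma)=\pi_x$ for all $\gamma\in\Gamma$.
\end{definition}

For $\SO_0(n,n-1)$ acting on $\R^{2n-1}$, we have $d=1$ and $\pi_x$ is the pairing with the neutral vector. For the adjoint action of a split or complex group, $N_x$ is a Borel subalgebra and $\pi_x$ is its canonical projection to the Cartan subalgebra.

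We fix a neutral frame and a cocycle $u$, and write $\gamma y:=\rho(\gamma)y+u(\gamma)$ for $y\in V$. If $\gamma$ has infinite order, we extend $\pi_{\gamma^+}$ to $V$ by zero on $W_{\gamma^-}$. The \emph{Margulis invariant} of $\gamma$ is $\sM(\gamma):=\pi_{\gamma^+}(u(\gamma))$. The extension is $\rho(\gamma)$-invariant, so
\begin{equation}\label{eq:M}
\sM(\gamma)=\pi_{\gamma^+}(\gamma y-y)\quad\text{for all }y\in V.
\end{equation}
Affine limit maps like the following one appear in \cite{GT,Gh2}.

\begin{lemma}
There is a continuous family of affine subspaces $A_x\subset V$, $x\in\bdry$, with $A_x$ parallel to $N_x$ and $\gamma A_x=A_{\gamma x}$.
\end{lemma}
\begin{proof}
Let $\hat\rho$ be the linear representation on $V\oplus\R$ which induces the affine action on $V\times\{1\}$. For $\gamma$ of infinite order, $\rho(\gamma)$ is trivial on $N_{\gamma^+}/W_{\gamma^+}$, so its $d$ middle eigenvalues equal $1$. The matrix $\hat\rho(\gamma)$ has the same eigenvalues and one more eigenvalue $1$. By \cite{KP}, $\hat\rho$ is $\sP_k$-Anosov.

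Its limit maps satisfy $\widehat W_x=W_x$ and $\widehat N_x\supset N_x$ at attracting points, hence everywhere. For $z\neq x$, the space $\widehat N_x$ is a complement of $W_z\subset V$, so it is not contained in $V$. Thus $\widehat N_x\cap V=N_x$, and we take $A_x:=\{y\mid(y,1)\in\widehat N_x\}$.
\end{proof}

Let $o_x$ be the point of $A_x$ nearest to the origin, for a Euclidean norm on $V$. We define $c(\gamma,x):=\pi_{\gamma x}(\gamma o_x-o_{\gamma x})$. Then
\begin{equation}\label{eq:c}
\pi_{\gamma x}(\gamma q-o_{\gamma x})=\pi_x(q-o_x)+c(\gamma,x)\quad\text{for all }q\in A_x.
\end{equation}
It follows that $c(gh,x)=c(g,hx)+c(h,x)$. By \eqref{eq:M}, $c(\gamma,\gamma^+)=\sM(\gamma)$.

\begin{lemma}\label{lem:dist}
For every $\epsilon>0$ there is $C$ such that $\|c(\gamma,x)-c(\gamma,y)\|\leqslant C$ whenever $\bar d(x,\gamma^{-1})\geqslant\epsilon$ and $\bar d(y,\gamma^{-1})\geqslant\epsilon$.
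\end{lemma}
\begin{proof}
For $x\neq z$, both $\pi_x$ and $\pi_z$ restrict to isomorphisms from $N_x\cap N_z$ to $E$. So $\pi_x=w\circ\pi_z$ on this space for some $w\in\GL(E)$. As a function of $(x,z)$, the element $w$ is continuous and $\Gamma$-invariant. By (H3) it is constant. The vector
\[D(x,z):=\pi_x(q-o_x)-w\pi_z(q-o_z),\qquad q\in A_x\cap A_z,\]
does not depend on $q$ and is continuous on pairs of distinct points. By \eqref{eq:c}, we have $D(\gamma x,\gamma z)-D(x,z)=c(\gamma,x)-wc(\gamma,z)$. Hence, for $z\notin\{x,y\}$,
\begin{equation}\label{eq:D}
c(\gamma,x)-c(\gamma,y)=D(\gamma x,\gamma z)-D(x,z)-D(\gamma y,\gamma z)+D(y,z).
\end{equation}

Suppose the left side tends to infinity along triples $(\gamma_j,x_j,y_j)$ which satisfy the hypothesis. Then $\gamma_j$ leaves every finite set, and we may assume that $\gamma_j\to a$ and $\gamma_j^{-1}\to b$. Fix $z'\neq a$ in $\bdry$ and put $z_j=\gamma_j^{-1}z'$. The points $x_j,y_j$ stay away from $b$. So (H2) gives $z_j\to b$, $\gamma_jx_j\to a$ and $\gamma_jy_j\to a$. All four pairs in \eqref{eq:D} thus stay in a compact set of pairs of distinct points. The right side is bounded, a contradiction.
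\end{proof}

\subsection{The uniform criterion}\label{sec:glm}

In this subsection we reduce Theorem \ref{thm:aff} to Corollary \ref{cor:spec}. For each $\gamma\in\Gamma$ we choose $x_\gamma\in\bdry$ whose $\bar d$-distance from $\gamma^{-1}$ is at least half the diameter of $\bdry$. We define
\[F(\gamma):=c(\gamma,x_\gamma).\]
By Lemma \ref{lem:dist}, $F(\gamma_j)-c(\gamma_j,x_j)$ is bounded whenever $\gamma_j^{-1}$ and $x_j$ converge to distinct points of $\oY$.

\begin{lemma}\label{lem:Fadd}
The map $F$ is coarsely additive, and $\overline F=\sM$.
\end{lemma}
\begin{proof}
Suppose $(g_j^{-1}\mid h_j)$ is bounded. It is enough to bound $F(g_jh_j)-F(g_j)-F(h_j)$ along a subsequence. So we assume that $g_j^{-1}\to b$, $h_j\to a$, $h_j^{-1}\to b'$ and $(g_jh_j)^{-1}\to b''$ in $\oY$. Choose $x\in\bdry\setminus\{b',b''\}$. If $a\in\Gamma$, we also require $ax\neq b$. If $a\in\bdry$, then $a\neq b$ by (H1) and $h_jx\to a$ by (H2). In both cases $h_jx$ converges to a point other than $b$. Hence the three terms of
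\[c(g_jh_j,x)=c(g_j,h_jx)+c(h_j,x)\]
differ by bounded amounts from $F(g_jh_j)$, $F(g_j)$ and $F(h_j)$.

Finally, $F(\gamma^m)=c(\gamma^m,\gamma^+)+O(1)=m\sM(\gamma)+O(1)$ as $m\to\infty$.
\end{proof}

The next lemma is a form of the divergence criterion of \cite{Gh2}.

\begin{lemma}\label{lem:Fprop}
The affine action is proper if and only if $F$ is proper.
\end{lemma}
\begin{proof}
For $x\neq z$ and $y\in V$, let $q$ be the projection of $y$ to $A_x$ along $W_z$, and put $\Pi_{x,z}(y):=\pi_x(q-o_x)$. The affine map $\Pi_{x,z}$ depends continuously on $(x,z)$ and restricts to an isomorphism from $A_x\cap A_z$ to $E$. By \eqref{eq:c},
\begin{equation}\label{eq:Pi}
\Pi_{\gamma x,\gamma z}(\gamma y)=\Pi_{x,z}(y)+c(\gamma,x).
\end{equation}

Consider a sequence of distinct elements $\gamma_j$. After extraction, $\gamma_j\to a$ and $\gamma_j^{-1}\to b$. Fix $x\neq b$ and $z'\neq a$ in $\bdry$, and put $z_j=\gamma_j^{-1}z'$. Then $(x,z_j)\to(x,b)$ and $(\gamma_jx,\gamma_jz_j)\to(a,z')$, and both limits are pairs of distinct points. Also $F(\gamma_j)=c(\gamma_j,x)+O(1)$.

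If $y_j$ and $\gamma_jy_j$ are both bounded, then \eqref{eq:Pi} shows that $F(\gamma_j)$ is bounded. Conversely, suppose $F(\gamma_j)$ is bounded. Choose a bounded sequence $y_j\in A_x\cap A_{z_j}$. The points $\gamma_jy_j$ lie in $A_{\gamma_jx}\cap A_{z'}$, and by \eqref{eq:Pi} their images under $\Pi_{\gamma_jx,z'}$ are bounded. Hence $\gamma_jy_j$ is bounded and the action is not proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
By Lemma \ref{lem:Fadd}, $\Spec(F)$ is the closure of the set of vectors $\sM(\gamma)/\ell(\gamma)$. So Lemma \ref{lem:Fprop} and Corollary \ref{cor:spec} show that (1) and (2) are equivalent. As $\Spec(F)$ is compact and convex, (2) is equivalent to (3).
\end{proof}

\subsection{Deformations into symmetric spaces}

In this subsection we integrate proper affine actions. Let $\varsigma$ be an involution of $\G$ which preserves $\sK$, $\fa^+$ and $\theta$. Let $\sH$ be the identity component of its fixed group, and let $\fg=\fh\oplus\fq$ be its eigenspace decomposition. Let $\sP_\theta$ be the standard parabolic subgroup, with Lie algebra $\fp_\theta=\fl_\theta\oplus\fn_\theta$. Here $\fl_\theta$ is the centralizer of $\fa_\theta$ and $\fn_\theta$ is a sum of positive root spaces. We assume that
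\[E:=\fq\cap\fl_\theta\quad\text{is nonzero and contained in }\fa_\theta.\]
Then $E=\fq\cap\fa$, and we denote the orthogonal projection $\fa\to E$ by $p_E$.

The assumption holds for $\bH$ with $\theta=\{\alpha_{n-1},\alpha_n\}$. It also holds with $\theta=\Delta$ for the group manifold of any split group, where the corank $\dim E$ is the rank of that group. In both cases the condition on the limit set below is automatic.

\begin{theorem}\label{thm:def}
Let $\rho_t:\Gamma\to\G$ be an analytic family. Suppose $\rho_0$ is $\theta$-Anosov, takes values in $\sH$ and has its limit set in $\sH\sP_\theta/\sP_\theta$. Let $u(\gamma)$ be the $\fq$-component of $U(\gamma):=\frac{d}{dt}\big|_{t=0}\rho_t(\gamma)\rho_0(\gamma)^{-1}$, and put
\[s(t):=\inf_{\ell(\gamma)>0}\frac{\|p_E\lambda(\rho_t(\gamma))\|}{\ell(\gamma)}.\]
Then the action $\Ad\circ\rho_0$ on $\fq$ is Anosov with a neutral frame. For small $t$, the action of $\rho_t$ on $\G/\sH$ is proper if and only if $s(t)>0$, and
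\[s(t)=|t|\inf_{\ell(\gamma)>0}\frac{\|\sM(\gamma)\|}{\ell(\gamma)}+O(t^2).\]
In particular, $(\Ad\circ\rho_0,u)$ acts properly on $\fq$ if and only if $\lim_{t\to0}s(t)/|t|>0$. In that case $\rho_t$ acts properly on $\G/\sH$ for all small $t\neq0$.
\end{theorem}
\begin{proof}
$\diamond$ \emph{Properness.} As $\mu\circ\varsigma=\varsigma\circ\mu$, we have $\mu(\sH)=\fa^+\cap\ker p_E$. If $x\in\fa^+$, then $(x+\varsigma x)/2\in\fa^+$, so $d(x,\mu(\sH))=\|p_Ex\|$. For small $t$ the representation $\rho_t$ is $\theta$-Anosov. As $E\subset\fa_\theta$, the map $p_E\circ\mu\circ\rho_t$ is coarsely additive. By \eqref{eq:BK} and Corollary \ref{cor:spec}, the action is proper if and only if $s(t)>0$.

$\diamond$ \emph{The frame.} Let $\kappa:\sP_\theta\to\fa_\theta$ be the homomorphism given by the Langlands decomposition. Suppose $\sP_\theta$ is an attracting fixed point of $g$ in $\G/\sP_\theta$, and put $m=\min_{\alpha\in\theta}\alpha(\lambda(g))$. Then $\kappa(g)=p_\theta\lambda(g)$, and the eigenvalues of $\Ad(g)$ have modulus at least $e^m$ on $\fn_\theta$ and at most $e^{-m}$ on $\fg/\fp_\theta$.

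If the limit map of $\rho_0$ sends $x$ to $h\sP_\theta$ with $h\in\sH$, we put
\[W_x=\fq\cap\Ad(h)\fn_\theta,\quad N_x=\fq\cap\Ad(h)\fp_\theta,\quad\pi_x=p_E\circ d\kappa\circ\Ad(h)^{-1}|_{N_x}.\]
These depend only on $h\sP_\theta$, continuously and equivariantly. As $\fq\cap\fp_\theta=E\oplus(\fq\cap\fn_\theta)$, the map $\pi_x$ is onto $E$ with kernel $W_x$. The Cartan involution commutes with $\varsigma$, so $k:=\dim W_x=\dim\fq/N_x$. Some $\alpha\in\theta$ is nonzero on $E$, so $\varsigma\alpha\neq\alpha$ and $k\geqslant1$. By the eigenvalue bounds and \cite{KP}, the action on $\fq$ is $\sP_k$-Anosov. Its limit maps agree with $W_x$ and $N_x$ at attracting points, hence everywhere. So $\pi_x$ is a neutral frame.

$\diamond$ \emph{The first derivative.} This computation follows Goldman--Margulis \cite{GM} and Ghosh \cite{Gh1,Gh2}. Fix $\gamma$ of infinite order. After conjugating by an element of $\sH$, we can write the attracting fixed point of $\rho_t(\gamma)$ as $g_t\sP_\theta$, with $g_t$ smooth and $g_0=e$. Let $Z=\dot g_0$. The path $g_t^{-1}\rho_t(\gamma)g_t$ lies in $\sP_\theta$, and its right logarithmic derivative at $t=0$ is
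\[X=U(\gamma)+\Ad(\rho_0(\gamma))Z-Z\in\fp_\theta.\]
If $y$ is the $\fq$-component of $Z$, then the $\fq$-component of $X$ is $\gamma y-y$. As $d\kappa$ commutes with $\varsigma$, equation \eqref{eq:M} gives
\[\left.\frac{d}{dt}\right|_{t=0}p_E\lambda(\rho_t(\gamma))=p_E\,d\kappa(X)=\pi_{\gamma^+}(\gamma y-y)=\sM(\gamma).\]

$\diamond$ \emph{The second derivative.} Let $\alpha\in\theta$. As $\Gamma$ is finitely generated, $\tau_\alpha\circ\rho_t$ extends to a holomorphic family of representations in $\SL(V_\alpha\otimes\mathbb{C})$ over a disc $|t|<r$. After shrinking $r$, they are all $\sP_1$-Anosov and uniformly bounded on $S$. For $\gamma$ of infinite order the eigenvalue of largest modulus is then simple, hence holomorphic in $t$. The logarithm of its modulus is a harmonic function with values in $[0,C\ell(\gamma)]$, where $C$ does not depend on $\gamma$. For real $t$ it equals $\chi_\alpha(\lambda(\rho_t(\gamma)))$. By the interior estimates for harmonic functions, its second derivatives on $|t|\leqslant r/2$ are at most $C'\ell(\gamma)$.

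Now $p_E$ is a linear function of the $\chi_\alpha$, $\alpha\in\theta$, and $p_E\lambda(\rho_0(\gamma))=0$. Hence, uniformly in $\gamma$,
\[\|p_E\lambda(\rho_t(\gamma))-t\sM(\gamma)\|\leqslant C''t^2\ell(\gamma).\]
This gives the expansion of $s(t)$. The last assertions follow from Theorem \ref{thm:aff}.
\end{proof}

\section*{Appendix}

In this appendix we prove Proposition \ref{prop:ex}. The examples use the familiar fact that the Cartan projections of the powers of a unipotent element grow logarithmically.

For $x\geqslant3$ we put
\[h_x=\begin{bmatrix}e^x&0\\0&e^{-x}\end{bmatrix},\qquad n_x=\begin{bmatrix}1&e^x\\0&1\end{bmatrix},\]
and we let $k$ be the rotation by $\pi/4$. For $x,y\geqslant3$ we define representations of $F_2=\langle a,b\rangle$ in $\SL(2,\R)$ by
\[j_{x,y}(a)=h_x,\qquad j'_{x,y}(a)=n_x,\qquad j_{x,y}(b)=j'_{x,y}(b)=kh_yk^{-1}.\]
We write $\gamma\in F_2$ as an alternating product of $r$ syllables $a^m$ and $b^m$ with $m\neq0$. Let $r_a$ be the number of $a$-syllables, so that $r\leqslant2r_a+1$. Let $A$ and $B$ be the sums of $|m|$ over the $a$-syllables and the $b$-syllables respectively. Let $\Lambda$ be the sum of $\log|m|$ over the $a$-syllables. We claim that
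\begin{equation}\tag{A}\label{eq:pp}
\begin{aligned}
\big|\log\|j_{x,y}(\gamma)\|-xA-yB\big|&\leqslant2r,\\
\big|\log\|j'_{x,y}(\gamma)\|-xr_a-\Lambda-yB\big|&\leqslant2r.
\end{aligned}
\end{equation}

Indeed, let $\cU$ be the set of nonzero vectors within angle $\pi/12$ of a coordinate axis. Both coordinates of a unit vector in $k\cU=k^{-1}\cU$ have absolute value at least $1/2$. It follows that each nontrivial power $g$ of $h_x$ or $n_x$ maps $k\cU$ into $\cU$, with $\|gv\|\geqslant\frac14\|g\|\|v\|$ for $v\in k\cU$. Likewise, the $b$-syllables map $\cU$ into $k\cU$ with the same bound. So the norm of the image of $\gamma$ lies between $4^{-r}$ and $1$ times the product of the norms of its syllables. As $\log\|h_x^m\|=|m|x$ and $0\leqslant\log\|n_x^m\|-x-\log|m|\leqslant1$, the claim follows.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(1) We identify $\mathbb{H}^{2,1}$ with $\SL(2,\R)$, on which $\SL(2,\R)^2$ acts by left and right multiplication. As coordinates on $\fa^+$ we use the logarithms $t_1,\dots,t_4$ of the norms of the four factors. Then $\mu(\sH)=\{t_1=t_2,\ t_3=t_4\}$. Consider
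\[\rho=(j_{6,3},\ j_{3,6},\ j_{3,3},\ j'_{17,6}).\]
By \eqref{eq:pp}, the coordinates of $\mu(\rho(\gamma))$ satisfy $t_i\geqslant|\gamma|$ for $i\leqslant3$. So $\rho$ is Anosov for the first three roots. Moreover,
\begin{gather*}
|t_1-t_2-3(A-B)|\leqslant4r,\\
(t_1-t_2)-(t_3-t_4)\geqslant17r_a+\Lambda-8r\geqslant r_a+\Lambda-8.
\end{gather*}
Suppose $t_1-t_2$ and $t_3-t_4$ are bounded on a subset of $F_2$. The second inequality bounds $r_a$ and $\Lambda$, hence $r$ and $A$. The first then bounds $B$, so the subset is finite. By \eqref{eq:BK} the action is proper. It is not sharp, since
\[\mu(\rho(a^mb^m))=m(9,9,6,6)+O(\log m).\]

(2) The tensor product gives a homomorphism $\SL(2,\R)^2\to\SO_0(2,2)$. For $n=2p+2$ we consider the orthogonal sum
\[\rho=\bigoplus_{i=1}^p\left(j_{40i,40i}\otimes j_{10,10}\right)\oplus\left(j'_{17,6}\otimes\mathrm{id}\right).\]
The $n$ largest logarithms of singular values of $\rho(\gamma)$ are as follows. There are $n-2$ of them equal to $(40i\pm10)|\gamma|$ up to an error of at most $4|\gamma|$. The last two are equal to $t:=\log\|j'_{17,6}(\gamma)\|\leqslant18|\gamma|$. Hence $\rho$ is $\{\alpha_1,\dots,\alpha_{n-2}\}$-Anosov, and the distance from $\mu(\rho(\gamma))$ to $\mu(\sH)$ is $t$. By \eqref{eq:pp} we have $t\geqslant r_a+\Lambda+B$, so the action is proper. For $\gamma=a^m$ we have $t=O(\log m)$, so it is not sharp.

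For odd $n$ we take the cyclic group generated by
\[\operatorname{diag}(e^{n-2},\dots,e,e^{-1},\dots,e^{2-n})\oplus(n_3\otimes\mathrm{id}),\]
which acts on $\R^{n-2,n-2}\oplus\R^{2,2}$, the first summand being written in a Witt basis. For its $m$-th power, the roots $\alpha_1,\dots,\alpha_{n-2}$ grow linearly in $|m|$, while the distance to $\mu(\sH)$ is $\log|m|+O(1)$. The same conclusions follow.
\end{proof}

\end{document}
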